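\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Ree{\mathrm{Re}\,}
\def\Imm{\mathrm{Im}\,}
\def\eps{\varepsilon}
\def\db{\bar\partial}
\def\A{\mathcal{A}}
\def\NN{\mathcal{N}}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp global stability in 2D]{Sharp global stability estimates for the Gel'fand-Calder\'on problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the modulus of continuity of the planar Gel'fand-Calder\'on problem on real potentials bounded by $N$ in $W^{m,1}$, $m\ge3$, as a function of both $N$ and the data error $\delta$. With $L=\log(3+N/\delta)$, the largest possible uniform error on the potential is of order $NL^{-(m-2)}$ when $L\ge C\sqrt N$, and of order $N$ when $L\le c\sqrt N$. All constants depend only on the domain and on $m$. The potentials need not be of conductivity type or compactly supported. The proof uses Faddeev functions whose spectral parameter can be as small as $C\sqrt N$.
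\end{abstract}

\maketitle

\section{Introduction}
Let $D\subset\R^2$ be a bounded Lipschitz domain and let $v\in L^\infty(D)$. Suppose that
\begin{equation}\label{dir}
\text{the Dirichlet problem for }-\Delta+v\text{ in }D\text{ is uniquely solvable.}
\end{equation}
Each $f\in H^{1/2}(\partial D)$ is then the trace of one solution $u\in H^1(D)$ of $\Delta u=vu$, and $\Phi f=\partial u/\partial\nu$ defines the Dirichlet-to-Neumann map. We measure it in the operator norm from $H^{1/2}(\partial D)$ to $H^{-1/2}(\partial D)$. The Gel'fand-Calder\'on problem is to recover $v$ from $\Phi$. We study its quantitative form.

\begin{prob}
How far apart can two potentials of size at most $N$ be, if their Dirichlet-to-Neumann maps differ by at most $\delta$?
\end{prob}

A potential is of \emph{conductivity type} if $v=\Delta\sigma^{1/2}/\sigma^{1/2}$ with $\sigma$ bounded above and below by positive constants. Uniqueness for such potentials is due to Nachman \cite{Na}, who developed the $\db$-method of \cite{N1}. Bukhgeim \cite{B} removed this restriction, and uniqueness is now known in $L^p$ for all $p>1$ \cite{CW,Fe}. Bukhgeim's method has also given logarithmic stability estimates, with exponents smaller than one \cite{NS,S4,BIY}.

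Our starting point is the theorem of Santacesaria \cite{S1}. For an integer $m\ge3$ put
\[
\|v\|_{m,1}=\max_{|J|\le m}\|\partial^Jv\|_{L^1(D)}.
\]
He showed that potentials of conductivity type, supported in $D$ and with $\|v_j\|_{m,1}\le N$, satisfy
\begin{equation}\label{old}
\|v_2-v_1\|_{L^\infty(D)}\le C(D,N,m)\big(\log(3+\|\Phi_2-\Phi_1\|^{-1})\big)^{-(m-2)}.
\end{equation}
In \cite{S2,S3} he obtained the same exponent for $-\Delta+v-E$, without the conductivity hypothesis, when $|E|$ is large in terms of $N$. Mandache's examples \cite{M} show that a logarithm is unavoidable. The sharpness of $m-2$ in $W^{m,1}$ was conjectured in \cite{S3}. None of these stability results identifies the dependence on $N$.

We answer Problem 1 for real potentials, in both parameters. For $N,\delta>0$ let
\[
L=\log(3+N/\delta).
\]

\begin{theo}\label{main}
Let $m\ge3$. There is $C=C(D,m)$ with the following property. Let $v_1,v_2\in W^{m,1}(D)$ be real potentials satisfying \eqref{dir}, with $\|v_j\|_{m,1}\le N$ and $\|\Phi_2-\Phi_1\|\le\delta$. Then
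\begin{equation}\label{new}
\|v_2-v_1\|_{L^\infty(D)}\le CNL^{-(m-2)}\qquad\text{whenever }L\ge C\sqrt N.
\end{equation}
For complex potentials the same bound holds whenever $L\ge C(\sqrt N+\max_j\|\Imm v_j\|_{L^\infty(D)})$.
\end{theo}

\begin{theo}\label{sharp}
Let $m\ge3$. There is $c=c(D,m)>0$ such that, for all $N,\delta>0$, there are real $v_1,v_2\in C_0^\infty(D)$ with $\|v_j\|_{m,1}\le N$, $\|\Phi_2-\Phi_1\|\le\delta$ and
\[
\|v_2-v_1\|_{L^\infty(D)}\ge
\begin{cases}cN&\text{if }L\le c\sqrt N,\\ cNL^{-(m-2)}&\text{in all cases.}\end{cases}
\]
Both are of conductivity type, with conductivities equal to $1$ near $\partial D$.
\end{theo}

The error is always at most $CN$, by Sobolev embedding. So in the worst case the data do not improve on the a priori bound until $\log(N/\delta)$ reaches order $\sqrt N$. Past that threshold the estimate is linear in $N$. In particular \eqref{old} holds for all real potentials in $W^{m,1}(D)$, with
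\[
C(D,N,m)=C(D,m)\,N^{m/2}\qquad(N\ge1),
\]
and neither the power $m/2$ nor the exponent $m-2$ can be improved, even in the class considered in \cite{S1}. We do not know whether the term $\|\Imm v_j\|_{L^\infty}$ is needed for complex potentials.

Theorem \ref{main} follows from an $L^2$ estimate that requires much less smoothness. Let $\Pi_\tau$ be the Fourier projection onto $\{|\xi|\le\tau\}$.

\begin{theo}\label{core}
Let $2<p<\infty$ and $\tau\ge1$. Let $v_j=V_j+W_j$, $j=1,2$, satisfy \eqref{dir}, where $V_j$ is real and
\[
\|V_j\|_{W^{1,p}(D)}\le\tau^2,\qquad\|W_j\|_{L^\infty(D)}\le\tau.
\]
Let $q$ be $v_2-v_1$ extended by zero, and let $\|\Phi_2-\Phi_1\|\le\delta$. Then, with $C=C(D,p)$,
\[
\|q\|_{L^2(\R^2)}\le e^{C\tau}\delta+2\|(I-\Pi_\tau)q\|_{L^2(\R^2)}.
\]
\end{theo}

This also applies to the acoustic equation, where $v_j=-k^2n_j$ and $k\ge1$. For real $n_j$ with $\|n_j\|_{m,1}\le M$ and for $\delta<1$, estimate \eqref{hl} below gives
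\[
\|n_2-n_1\|_{L^\infty(D)}\le e^{Ck}\delta^{1/2}+C\big(k+\log(1/\delta)\big)^{-(m-2)},\qquad C=C(D,m,M),
\]
with no condition on the rays. For comparison, the estimate of Nagayasu, Uhlmann and Wang \cite{NUW} in dimension at least three has the factor $e^{Ck^2}$.

The usual construction of the Faddeev functions \cite{F,Na} treats $v$ as a perturbation, which requires a spectral parameter of order $N$. In Section \ref{s2} we reach order $\sqrt N$ by putting the potential into the phase. The corresponding eikonal equation for the Davey--Stewartson II system was solved by Assainova, Klein, McLaughlin and Miller \cite{AKMM}.

In Section \ref{s3} we show that linear relations among the Faddeev functions of $v_1$ remain almost true for those of $v_2$. We use two such relations. They are forms of Hirota's bilinear identity and of the Cauchy--Baker--Akhiezer formula from soliton theory \cite{GO,BK}, and we prove them directly. In Section \ref{s4} the Cauchy formula gives a maximum principle which forces the phases of the two potentials to be close. The bilinear identity then controls the low frequencies of $v_2-v_1$. Feizmohammadi \cite{Fe} also works only with large spectral parameters, and controls their limit by an annulus; his uniqueness proof goes through the $\db$-equation and unique continuation. Section \ref{s5} concludes the stability proofs and Section \ref{s6} contains the examples.

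\section{Preliminaries}\label{s2}
We identify $\R^2$ with $\C$, so that $\Delta=4\partial\db$. We write $(f,g)=\int fg$ and $\|\cdot\|_t$ for the norm of $L^t(\R^2)$. Fix $2<p<\infty$, its conjugate exponent $p'$, and $p^*$ with $1/p^*=1/2-1/p$. Fix an open disc $B\supset\overline D$ centred at $0$. In Sections \ref{s2}--\ref{s4}, constants $C$ depend only on $D$ and $p$, unless a further dependence is indicated. Since $\tau\ge1$, constants and powers of $\tau$ can be absorbed into $e^{C\tau}$.

For $t\in\{2,p\}$ we use the norms
\[
\|F\|_{X_t}=\|F\|_{p'}+\|F\|_t,\quad
\|f\|_{Y_2}=\|f\|_{p^*}+\|\nabla f\|_2,\quad
\|f\|_{Y_p}=\|f\|_\infty+\|\nabla f\|_p.
\]
H\"older's inequality gives
\begin{equation}\label{prod}
\|af\|_{Y_t}\le\|a\|_{Y_p}\|f\|_{Y_t},\qquad\|af\|_t\le\|a\|_p\|f\|_{Y_t}.
\end{equation}
The standard bounds for the Cauchy and Beurling transforms \cite[Ch.~4]{AIM} give
\begin{equation}\label{cauchy}
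\|\db^{-1}F\|_{Y_t}+\|\nabla\db^{-1}F\|_{X_t}\le C\|F\|_{X_t},
\end{equation}
and $\db^{-1}F\to0$ at infinity when $F\in X_p$. The same holds for $\partial^{-1}$. We also use the rescaled interior estimate: if $\Delta u=vu+F$ and $|v|\le r^2$, then
\begin{equation}\label{int}
|u(x)|+r^{-1}|\nabla u(x)|\le Cr^2\int_{|z-x|<1/r}|u|+Cr^{-2}\sup_{|z-x|<1/r}|F|.
\end{equation}

Let $\A(\tau)$ be the class of potentials $v=V+W$ on $\R^2$, with $V,W$ supported in $\overline B$, $V$ real, $\|V\|_{W^{1,p}}\le\tau^2$ and $\|W\|_\infty\le\tau$. In this section $v\in\A(\tau)$. The spectral parameter $\lambda\in\C$ always satisfies
\[
|\lambda|\ge K_0\tau,\qquad\text{and we put}\quad\eps=\tau/|\lambda|.
\]
Here $K_0=K_0(D,p)$ is large enough for the proofs of this section and of Lemma \ref{osc}. In particular $|v|\le|\lambda|^2$.

\begin{lem}\label{eik}
There is a solution $S(z,\lambda)=\lambda z+w(z,\lambda)$ of $\nabla S\cdot\nabla S=V$ such that $w$ is odd and holomorphic in $\lambda$, $w\to0$ as $z\to\infty$, $\Delta w$ is supported in $\overline B$, and
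\begin{equation}\label{west}
\|w\|_\infty+\|\nabla w\|_\infty+\|\nabla^2w\|_p\le C\tau^2/|\lambda|\le\tau.
\end{equation}
\end{lem}
\begin{proof}
For $w=\db^{-1}\rho$ the equation $4\,\partial S\,\db S=V$ becomes
\[
\rho=\lambda^{-1}\big(V/4-\rho\,\partial\db^{-1}\rho\big).
\]
The space $W^{1,p}(\R^2)$ is an algebra on which $\partial\db^{-1}$ is bounded. Consider the functions $\rho$ supported in $\overline B$ with $\|\rho\|_{W^{1,p}}\le\tau^2/|\lambda|$. For large $K_0$ the right side maps this set to itself, with Lipschitz constant $C\eps^2\le1/2$. The iterates starting from $0$ are odd polynomials in $1/\lambda$ and converge uniformly in $\lambda$. The assertions follow from $\Delta w=4\partial\rho$ and $W^{1,p}\subset L^\infty$.
\end{proof}

Because $V$ is real, $\bar S$ solves the same eikonal equation. The two exponentials $e^S$ and $e^{\bar S}$ have the same modulus, and this is what makes the next construction work. Set
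\[
E=e^{\bar S-S},\qquad E_0=e^{\bar\lambda\bar z-\lambda z}.
\]
The function $E_0$ is a plane wave whose frequency has modulus $2|\lambda|$.

Faddeev's fundamental solution of $\Delta$ is, with Euler's constant $\gamma$,
\[
\Gamma_\lambda(z)=\frac1{2\pi}\Ree\mathrm{Ei}(\lambda z)=\frac1{2\pi}\Big(\gamma+\log|\lambda z|+\Ree\sum_{n\ge1}\frac{(\lambda z)^n}{n\,n!}\Big).
\]
The classical asymptotics of the exponential integral give $|\Gamma_\lambda(z)|\le C|e^{\lambda z}/(\lambda z)|$. Writing $\lambda=|\lambda|e^{i\alpha}$, we read from the series that
\begin{equation}\label{dGamma}
\Gamma_\lambda(-z)=\Gamma_{-\lambda}(z),\qquad
\partial_\alpha\Gamma_\lambda=\frac{i}{4\pi}\big(e^{\lambda z}-e^{\bar\lambda\bar z}\big).
\end{equation}

\begin{lem}\label{green}
For each compactly supported $F\in L^p$ there is a unique $u=G_\lambda F\in W^{2,p}_{\rm loc}$ with $(\Delta-v)u=F$ and $e^{-\lambda z}u\to0$ at infinity. It depends smoothly on $\lambda$ in $C^1_{\rm loc}$, and $(G_\lambda F,F')=(F,G_{-\lambda}F')$.

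Moreover $u=e^Sf+e^{\bar S}g$ and $\db f=M_\lambda h$, where, for $t=2,p$,
\begin{equation}\label{gest}
|\lambda|\big(\|f\|_{Y_t}+\|g\|_{Y_t}\big)+\eps^{-1}\|h-e^{-S}F\|_{X_t}\le C\|e^{-S}F\|_{X_t}.
\end{equation}
Here $M_\lambda$ is a Fourier multiplier whose symbol equals $(4\lambda+2i\bar\xi)^{-1}$ for $|\xi|\le|\lambda|$ and whose kernel $\kappa$ satisfies
\begin{equation}\label{ker}
\int(1+|\lambda||z|)\,|\kappa(z)|\le C/|\lambda|.
\end{equation}
\end{lem}
\begin{proof}
The eikonal equations for $S$ and $\bar S$ give
\begin{equation}\label{conj}
\begin{split}
e^{-S}(\Delta-v)(e^Sf)&=4(\partial+\lambda)\db f+2\nabla w\cdot\nabla f+(\Delta w-W)f,\\
e^{-\bar S}(\Delta-v)(e^{\bar S}g)&=4(\db+\bar\lambda)\partial g+2\nabla\bar w\cdot\nabla g+(\Delta\bar w-W)g.
\end{split}
\end{equation}
Fix $\chi\in C_0^\infty(|\xi|<1)$ equal to $1$ near $0$, and let $Z$ have symbol $\chi(\xi/|\lambda|)$. Since $\partial+\lambda=E_0\partial\bar E_0$, we may define
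\[
M_\lambda=\tfrac14(\partial+\lambda)^{-1}(I-E_0Z\bar E_0)=\tfrac14E_0\,\partial^{-1}(I-Z)\bar E_0,\qquad
M'_\lambda=\tfrac14(\db+\bar\lambda)^{-1}Z.
\]
The symbol of $M_\lambda$ is as stated. The inverse Fourier transform of $(1-\chi(\xi))/\bar\xi$ is locally integrable and rapidly decreasing, and the symbol of $\db+\bar\lambda$ has modulus at least $|\lambda|/2$ for $|\xi|\le|\lambda|$. By scaling, the kernels of both operators satisfy \eqref{ker}.

For $h\in X_p$ put $f=\db^{-1}M_\lambda h$ and $g=\partial^{-1}M'_\lambda(\bar Eh)$. By \eqref{cauchy},
\[
\|f\|_{Y_t}+\|g\|_{Y_t}+\|\nabla f\|_{X_t}+\|\nabla g\|_{X_t}\le C|\lambda|^{-1}\|h\|_{X_t}.
\]
By \eqref{conj} we have $e^{-S}(\Delta-v)(e^Sf+e^{\bar S}g)=h+\mathcal Rh$, where
\begin{align*}
\mathcal Rh={}&(EZ\bar E-E_0Z\bar E_0)h+2\nabla w\cdot\nabla f+(\Delta w-W)f\\
&+E\big(2\nabla\bar w\cdot\nabla g+(\Delta\bar w-W)g\big).
\end{align*}
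Since $E/E_0=e^{-2i\Imm w}$, the kernel of the first operator is bounded by $2\tau|z-y|$ times the modulus of the kernel of $Z$. Its norm on every Lebesgue space is therefore at most $C\eps$. The other terms are bounded using \eqref{west}, \eqref{prod} and the fact that $\Delta w$ and $W$ are supported in $\overline B$. Thus $\|\mathcal R\|_{X_t\to X_t}\le C\eps\le1/2$. Taking $h=(I+\mathcal R)^{-1}(e^{-S}F)$ proves existence and \eqref{gest}.

A harmonic function $u$ with $e^{-\lambda z}u\to0$ vanishes. Indeed, the Fourier transform of $e^{-\lambda z}u$ is supported at two points, so $e^{-\lambda z}u=P+QE_0$ with polynomials $P,Q$, and these must be zero. Hence any solution as in the lemma has the form $u=\Gamma_\lambda*\rho$, where $\rho=F+vu$ solves
\[
\rho-v\,(\Gamma_\lambda*\rho)=F.
\]
Let $B'\supset B$ be a disc. By the existence part, the operator on the left maps $L^p(B')$ onto itself. It is a compact perturbation of the identity, so it is invertible. This gives uniqueness and smooth dependence on $\lambda$.

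Finally let $u=G_\lambda F$ and $u'=G_{-\lambda}F'$. By \eqref{dGamma}, $(u,F'+vu')=(F+vu,u')$, which is the stated symmetry.
\end{proof}

The Faddeev functions are the solutions of $\Delta\psi=v\psi$ given by
\[
\psi^+_\lambda=e^{\lambda z}+G_\lambda(ve^{\lambda z}),\qquad
\psi^-_\lambda=e^{\bar\lambda\bar z}+G_\lambda(ve^{\bar\lambda\bar z}).
\]

\begin{lem}\label{fad}
We have
\begin{equation}\label{wkb}
\psi_\lambda^+=e^S(1+a^+)+e^{\bar S}b^+,\qquad\psi_\lambda^-=e^Sa^-+e^{\bar S}(1+b^-),
\end{equation}
with $\|a^\pm\|_{Y_p}+\|b^\pm\|_{Y_p}\le C\eps$, and
\begin{equation}\label{size}
\tfrac12|e^S|\le|\psi_\lambda^\pm|\le2|e^S|,\qquad|\nabla\psi^\pm_\lambda|\le C|\lambda||e^S|.
\end{equation}
Moreover
\begin{equation}\label{dG}
\partial_\alpha G_\lambda F=\frac i{4\pi}\Big[\psi^+_\lambda\,(\psi^+_{-\lambda},F)-\psi^-_\lambda\,(\psi^-_{-\lambda},F)\Big].
\end{equation}
\end{lem}
\begin{proof}
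Since $w\to0$ at infinity, uniqueness and \eqref{conj} give
\[
\psi^+_\lambda=e^S-G_\lambda\big((\Delta w-W)e^S\big),\qquad
\psi^-_\lambda=e^{\bar S}-G_\lambda\big((\Delta\bar w-W)e^{\bar S}\big).
\]
Thus \eqref{wkb} follows from \eqref{gest}, and \eqref{size} follows from \eqref{wkb} and \eqref{int}.

Differentiate $u=G_\lambda F=\Gamma_\lambda*\rho$, where $\rho=F+vu$. The function $\dot u=\partial_\alpha u$ solves $\Delta\dot u=v\dot u$, and by \eqref{dGamma}
\[
\dot u=\frac i{4\pi}\Big[e^{\lambda z}(e^{-\lambda z},\rho)-e^{\bar\lambda\bar z}(e^{-\bar\lambda\bar z},\rho)\Big]+\Gamma_\lambda*(v\dot u).
\]
The symmetry of $G_\lambda$ gives $(e^{-\lambda z},\rho)=(\psi^+_{-\lambda},F)$ and $(e^{-\bar\lambda\bar z},\rho)=(\psi^-_{-\lambda},F)$. Now \eqref{dG} follows by uniqueness.
\end{proof}

\section{From $\Phi$ to the Faddeev functions}\label{s3}
The boundary data enter only through the following consequence of Alessandrini's identity \cite{A}: if $u_j\in H^1(D)$ and $\Delta u_j=v_ju_j$ in $D$, then
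\begin{equation}\label{al}
\Big|\int_Dq\,u_1u_2\Big|\le C\delta\,\|u_1\|_{H^1(D)}\|u_2\|_{H^1(D)}.
\end{equation}
We first extend the potentials so that they agree outside $D$. For this we estimate $q$ on the boundary with singular solutions, as in \cite{A2}.

\begin{lem}\label{ext}
There is $C$ such that, under the hypotheses of Theorem \ref{core} and if $\delta\le e^{-C\tau}$, the potentials $v_1,v_2$ have extensions in $\A(C\tau)$ which agree outside $D$.
\end{lem}
\begin{proof}
Extend $V_j$ by a Sobolev extension operator and a cutoff in $B$, and extend $W_j$ by zero. This gives $\tilde v_j\in\A(C\tau)$. By Lemma \ref{green} and \eqref{int}, $\Delta-v_j$ has a right inverse from $L^\infty(D)$ to $H^1(D)$ of norm at most $e^{C\tau}$.

Let $x_0\in\partial D$ and let $d>0$ be small. Choose $z_0$ with $|z_0-x_0|=d$ and $\mathrm{dist}(z_0,D)\ge d/C$, and put $h_1=d(z-z_0)^{-2}$, $h_2=\bar h_1$. These functions are harmonic in $D$, and
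\begin{gather*}
C^{-1}\le\|h_j\|_{L^2(D)}\le C,\qquad\|h_j\|_{L^{3/2}(D)}\le Cd^{1/3},\qquad\|h_j\|_{H^1(D)}\le C/d,\\
\int_D|h_j|^2|z-x_0|^{1-2/p}\le Cd^{1-2/p}.
\end{gather*}
The Newtonian potential $r_j$ of $1_Dv_jh_j$ has norm at most $C\tau^2d^{1/3}$ in $L^\infty(D)\cap H^1(D)$. Solve $(\Delta-v_j)r_j'=v_jr_j$ with the right inverse above. Then $u_j=h_j+r_j+r_j'$ solves $\Delta u_j=v_ju_j$, and $\|u_j-h_j\|_{H^1(D)}\le e^{C\tau}d^{1/3}$.

Insert $u_1,u_2$ in \eqref{al}. The function $Q=V_2-V_1$ is H\"older continuous with exponent $1-2/p$ and constant $C\tau^2$, and $|q-Q|\le2\tau$ in $D$. Therefore
\[
|Q(x_0)|\le C\tau+C\tau^2d^{1-2/p}+e^{C\tau}\big(d^{1/3}+\delta d^{-2}\big).
\]
Take $d=e^{-C'\tau}$ with $C'$ large. If $\delta\le e^{-C''\tau}$ with $C''$ large, we obtain $|Q|\le C_1\tau$ on $\partial D$.

The function $Q^\flat=\mathrm{sgn}(Q)(|Q|-2C_1\tau)_+$ is thus compactly supported in $D$. It satisfies $\|Q^\flat\|_{W^{1,p}}\le2\tau^2$ and $\|q-Q^\flat\|_\infty\le C\tau$. The required extensions are $\tilde v_1$ and $\tilde v_1+q$.
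\end{proof}

We write $\langle\,\cdot\,\rangle_r$ for the mean over the circle $|\lambda|=r$.

\begin{lem}\label{rel}
Let $v\in\A(\tau)$.
\begin{enumerate}
\item[(i)] For $r\ge K_0\tau$ and all $y,z\in\C$,
\[
\big\langle\psi^+_\lambda(z)\,\partial\psi^+_{-\lambda}(y)-\psi^-_\lambda(z)\,\partial\psi^-_{-\lambda}(y)\big\rangle_r=0.
\]
\item[(ii)] Let $|\mu|\ge K_0\tau$, $r=8|\mu|$ and $x\in\C$. There are numbers $c^\pm_\lambda$, continuous in $\lambda$, such that on the whole plane
\[
\psi^+_\mu=\big\langle c^+_\lambda\psi^+_\lambda+c^-_\lambda\psi^-_\lambda\big\rangle_r,\qquad
|c^\pm_\lambda|\le C\big|e^{S(x,\mu)-S(x,\lambda)}\big|.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (i), integrate \eqref{dG} over $0\le\alpha\le2\pi$, use that $F$ is arbitrary, and differentiate the resulting kernel identity in $y$.

For (ii), let $u=\psi^+_\mu$, $F\in C_0^\infty$, $\lambda=re^{i\alpha}$ and $h_\alpha=G_{-\lambda}F$. The vector field $u\nabla h_\alpha-h_\alpha\nabla u$ has divergence $uF$. Let $I(\alpha,\beta)$ be its flux through the ray $\{x+te^{-i\beta}:t>0\}$, in the direction of increasing $\beta$. By \eqref{int}, \eqref{gest}, \eqref{size} and \eqref{dG}, the field and its $\alpha$-derivative are $O(e^{r|z|/8-\Ree\lambda z})$. Hence $I$ is well defined and $C^1$ for $|\beta-\alpha|<\pi/3$, with
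\begin{align*}
\partial_\beta I(\alpha,\beta)&=\int_0^\infty(uF)(x+te^{-i\beta})\,t\,dt,\\
\partial_\alpha I(\alpha,\beta)\big|_{\beta=\alpha}&=\frac i{4\pi}\Big[\omega^+_\lambda(\psi^+_\lambda,F)-\omega^-_\lambda(\psi^-_\lambda,F)\Big].
\end{align*}
The first formula is the divergence theorem in a sector. The second is \eqref{dG}, where $\omega^\pm_\lambda$ denotes the flux of $u\nabla\psi^\pm_{-\lambda}-\psi^\pm_{-\lambda}\nabla u$ through the ray $\beta=\alpha$. Since $I(\alpha,\alpha)$ is periodic, its derivative has integral zero. As $F$ is arbitrary, this says that
\[
u=\frac1{2i}\big\langle\omega^+_\lambda\psi^+_\lambda-\omega^-_\lambda\psi^-_\lambda\big\rangle_r.
\]
By \eqref{size} and the oddness of $S$, the integrand defining $\omega^\pm_\lambda$ is at most $Cr|e^{S(z,\mu)-S(z,\lambda)}|$. Along the ray, the $t$-derivative of the real part of the exponent is at most $|\mu|-r+2\tau\le-r/2$. Integration in $t$ gives the bound on $c^\pm_\lambda$.
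\end{proof}

From now until the end of Section \ref{s4}, the potentials $v_1,v_2\in\A(\tau)$ agree outside $D$ and satisfy \eqref{al}. An index $j$ refers to $v_j$. Uniqueness in Lemma \ref{green} gives
\begin{equation}\label{res}
\psi^\pm_{2,\lambda}-\psi^\pm_{1,\lambda}=G_{2,\lambda}(q\psi^\pm_{1,\lambda})=G_{1,\lambda}(q\psi^\pm_{2,\lambda}).
\end{equation}

\begin{prop}\label{transfer}
Let $K\ge K_0$ and $R>0$. Let $\nu^\pm$ be finite complex measures on $\{K_0\tau\le|\lambda|\le K\tau\}$, and put $U_j=\sum_\pm\int\psi^\pm_{j,\lambda}\,d\nu^\pm$. If $U_1=0$, then
\[
\sup_{|z|\le R}|U_2(z)|\le e^{C\tau}\delta\,\big(\|\nu^+\|+\|\nu^-\|\big),\qquad C=C(D,p,K,R).
\]
\end{prop}
\begin{proof}
Let $F\in L^p$ be supported in $|z|\le R+1$, and put $u_\lambda=G_{2,-\lambda}F-G_{2,K_0\tau}F$. By \eqref{res}, the symmetry of $G_{2,\lambda}$, and $U_1=0$,
\[
(U_2,F)=\sum_\pm\int(q\psi^\pm_{1,\lambda},G_{2,-\lambda}F)\,d\nu^\pm=\sum_\pm\int(q\psi^\pm_{1,\lambda},u_\lambda)\,d\nu^\pm.
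\]
The function $u_\lambda$ solves the homogeneous equation $\Delta u=v_2u$. By \eqref{gest}, \eqref{int} and \eqref{size}, we have $\|u_\lambda\|_{H^1(D)}\le e^{C\tau}\|F\|_p$ and $\|\psi^\pm_{1,\lambda}\|_{H^1(D)}\le e^{C\tau}$. Thus \eqref{al} and duality give the required bound for the norm of $U_2$ in $L^{p'}(|z|\le R+1)$. Since $\Delta U_2=v_2U_2$, the pointwise bound follows from \eqref{int}.
\end{proof}

\section{Estimates on the Faddeev functions}\label{s4}
At $|\lambda|=K\tau$, estimate \eqref{west} only bounds $S_2-S_1$ by $C\tau/K$. So the ratio $\psi_2/\psi_1$ might be exponentially large in $\tau$. We show first that the data exclude this.

\begin{prop}\label{phase}
There is $C$ such that, if $\delta\le e^{-C\tau}$, then
\[
|S_2(x,\lambda)-S_1(x,\lambda)|\le C\tau/|\lambda|\qquad\text{for }x\in B,\ |\lambda|\ge2K_0\tau.
\]
\end{prop}
\begin{proof}
Fix $x\in B$ and put $\eta(\lambda)=S_2(x,\lambda)-S_1(x,\lambda)$. By Lemma \ref{eik}, $\eta$ is holomorphic and vanishes at infinity. Let $r_0=K_0\tau$ and $b(r)=\max_{|\lambda|=r}\Ree\eta(\lambda)\ge0$. The Borel--Carath\'eodory inequality in the variable $r_0/\lambda$ gives
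\begin{equation}\label{bc}
|\eta(\lambda)|\le\frac{2r_0}{|\lambda|-r_0}\,b(r_0),\qquad|\lambda|>r_0.
\end{equation}
In particular $b(8r_0)\le\frac27b(r_0)$.

Let $|\mu|=r_0$. Apply Proposition \ref{transfer} to the relation of Lemma \ref{rel}(ii) for $v_1$, whose coefficients are at most $e^{C\tau}$. Evaluating at $x$ and using \eqref{size}, we find
\[
\tfrac12\big|e^{S_2(x,\mu)}\big|\le C\big|e^{S_1(x,\mu)}\big|\,e^{b(8r_0)}+e^{C\tau}\delta.
\]
Divide by $|e^{S_1(x,\mu)}|\ge e^{-C\tau}$ and maximise over $\mu$. Under the assumption on $\delta$ this gives
\[
b(r_0)\le C+b(8r_0)\le C+\tfrac27b(r_0).
\]
Hence $b(r_0)\le C$, and \eqref{bc} finishes the proof.
\end{proof}

In the rest of this section $S=S_1$, $w=w_1$, $E=e^{\bar S-S}$ and $\Pi=\Pi_\tau$.

\begin{lem}\label{osc}
For compactly supported $h\in Y_2$ we have
\[
\|\Pi(Eh)\|_2\le4|\lambda|^{-1}\|h\|_{Y_2},
\]
and the same holds with $\bar E$ in place of $E$.
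\end{lem}
\begin{proof}
Let $A$ be the best constant in $\|\Pi(Eh)\|_2\le A\|h\|_{Y_2}$ for $h$ supported in a given disc. It is finite. We have
\[
(\partial+\lambda)(Eh)=E\,\partial h+E\,h\,\partial(\bar w-w).
\]
The symbol of $\partial+\lambda$ has modulus at least $|\lambda|/2$ for $|\xi|\le\tau$. By \eqref{west}, $\|\partial(\bar w-w)\|_{Y_p}\le C\tau\le|\lambda|/4$. Applying $\Pi$ and \eqref{prod} gives $|\lambda|A/2\le1+|\lambda|A/4$, that is, $A\le4/|\lambda|$. The assertion for $\bar E$ follows by conjugation.
\end{proof}

\begin{prop}\label{low}
There is $C$ such that, if $\delta\le e^{-C\tau}$, then
\[
\|\Pi q\|_2\le\tfrac12\|q\|_2+e^{C\tau}\delta.
\]
\end{prop}
\begin{proof}
Let $|\lambda|=K\tau$, so that $\eps=1/K$, with $K\ge2K_0$ to be chosen. Constants that depend on $K$ are written $C_K$. Choose $R=R(K)$ and $\zeta\in C_0^\infty(|z|<R)$ such that $0\le\zeta\le1$, $\zeta=1$ on the $1$-neighbourhood of $B$, and $\|\nabla\zeta\|_p\le\eps$. This is possible by dilation, since $p>2$. Define
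\[
\Xi_\lambda=-(\psi^+_{2,\lambda}-\psi^+_{1,\lambda})\,\partial\psi^+_{1,-\lambda}+(\psi^-_{2,\lambda}-\psi^-_{1,\lambda})\,\partial\psi^-_{1,-\lambda}.
\]
For fixed $|y|\le R$, apply Proposition \ref{transfer} to the relation of Lemma \ref{rel}(i) for $v_1$, and then set $z=y$. This gives $|\langle\Xi_\lambda\rangle_{K\tau}|\le e^{C_K\tau}\delta$ on the support of $\zeta$. Hence
\begin{equation}\label{data}
\big\|\big\langle4\Pi\db(\zeta\Xi_\lambda)\big\rangle_{K\tau}\big\|_2\le e^{C_K\tau}\delta.
\end{equation}
We claim that, for each $\lambda$ on the circle,
\begin{equation}\label{claim}
\|4\Pi\db(\zeta\Xi_\lambda)-\Pi q\|_2\le C\eps\|q\|_2,
\end{equation}
with $C$ independent of $K$. Averaging \eqref{claim}, using \eqref{data}, and fixing $K$ with $C/K\le1/2$ then proves the proposition.

\emph{Decomposition of $\Xi_\lambda$.} By Proposition \ref{phase} and Lemma \ref{fad}, on $B$ we have $|e^{-S}\psi^+_{2,\lambda}-1|\le C\eps$ and $|e^{-S}\psi^-_{2,\lambda}|\le C$. Apply Lemma \ref{green} with $t=2$ to the last expression in \eqref{res}. We obtain
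\begin{equation}\label{diff}
\begin{gathered}
\psi^\pm_{2,\lambda}-\psi^\pm_{1,\lambda}=e^Sf^\pm+e^{\bar S}g^\pm,\qquad\|f^\pm\|_{Y_2}+\|g^\pm\|_{Y_2}\le C|\lambda|^{-1}\|q\|_2,\\
\db f^+=M_\lambda h,\qquad\|h-q\|_2\le C\eps\|q\|_2.
\end{gathered}
\end{equation}
Next differentiate \eqref{wkb} at $-\lambda$, using $\partial S=\lambda+\partial w$, $\partial\bar S=\partial\bar w$ and \eqref{west}. This gives
\begin{align*}
-\partial\psi^+_{1,-\lambda}&=\lambda\big[e^{-S}(1+P^+)+e^{-\bar S}Q^+\big]+e^{-S}H^+,\\
\partial\psi^-_{1,-\lambda}&=\lambda\big[e^{-S}P^-+e^{-\bar S}Q^-\big]+e^{-S}H^-,
\end{align*}
where $\|P^\pm\|_{Y_p}+\|Q^\pm\|_{Y_p}+\|H^\pm\|_p\le C\eps$. The terms $H^\pm$ collect the derivatives of $a^\pm$ and $b^\pm$. Multiplying out,
\[
\Xi_\lambda=\lambda f^++\Theta_0+E\Theta_1+\bar E\Theta_2+\Theta_3,
\]
with
\begin{align*}
\Theta_0&=\lambda\sum_\pm(f^\pm P^\pm+g^\pm Q^\pm),&\Theta_1&=\lambda g^++\lambda\sum_\pm g^\pm P^\pm,\\
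\Theta_2&=\lambda\sum_\pm f^\pm Q^\pm,&\Theta_3&=\sum_\pm(f^\pm+Eg^\pm)H^\pm.
\end{align*}

\emph{The remainders.} By \eqref{prod} and \eqref{diff},
\[
\|\zeta\Theta_0\|_{Y_2}+\tau\|\zeta\Theta_3\|_2\le C\eps\|q\|_2,\qquad
\|\zeta\Theta_1\|_{Y_2}+\|\zeta\Theta_2\|_{Y_2}\le C\|q\|_2.
\]
We have $\|\Pi\db u\|_2\le\tau\|\Pi u\|_2$ for every $u\in L^2$. Using Lemma \ref{osc} for $\Theta_1$ and $\Theta_2$, we see that each of the four remainders contributes at most $C\eps\|q\|_2$ to \eqref{claim}.

\emph{The main term.} We write
\[
4\db(\zeta\lambda f^+)=4\lambda M_\lambda q-4\lambda(1-\zeta)M_\lambda q+4\lambda\zeta M_\lambda(h-q)+4\lambda f^+\db\zeta.
\]
By \eqref{ker}, the kernel of $\lambda M_\lambda$ has mass at most $C$, and mass at most $C/|\lambda|\le C\eps$ outside the unit disc. So the second and third terms have $L^2$ norm at most $C\eps\|q\|_2$. The same holds for the fourth, by \eqref{prod} and the choice of $\zeta$. Finally, for $|\xi|\le\tau$ the symbol of $4\lambda M_\lambda$ differs from $1$ by at most $\eps$. This proves \eqref{claim}.
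\end{proof}

\section{Proof of Theorems \ref{main} and \ref{core}}\label{s5}
\begin{proof}[Proof of Theorem \ref{core}]
We have $\|q\|_2\le C\tau^2$. We may therefore assume $\delta\le e^{-C\tau}$ for any fixed $C$, since otherwise the estimate holds with a larger constant. By Lemma \ref{ext}, Proposition \ref{low} applies with some $\tau'=C\tau\ge\tau$ in place of $\tau$. Thus
\[
\|q\|_2\le\|\Pi_{\tau'}q\|_2+\|(I-\Pi_{\tau'})q\|_2\le\tfrac12\|q\|_2+e^{C\tau}\delta+\|(I-\Pi_\tau)q\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants now depend on $D$ and $m$. Put $s=m-1\ge2$, and recall that $W^{m,1}(D)\subset H^s(D)\subset W^{1,4}(D)$. Theorem \ref{core} applies with $p=4$, $V_j=\Ree v_j$ and $W_j=i\,\Imm v_j$, provided
\begin{equation}\label{tau}
\tau\ge\max\big\{1,\ C\sqrt N,\ \|\Imm v_1\|_{L^\infty(D)},\ \|\Imm v_2\|_{L^\infty(D)}\big\}.
\end{equation}
Extension by zero is bounded on $H^{1/4}(D)$ \cite[\S1.4.4]{Gr}. Interpolating with $\theta=1/(4s)$, we get
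\[
\|(I-\Pi_\tau)q\|_2\le C\tau^{-1/4}\|q\|_{H^{1/4}(D)}\le C\|q\|_2^{1-\theta}\big(\tau^{-s}\|q\|_{H^s(D)}\big)^\theta.
\]
Theorem \ref{core} and Young's inequality now give
\[
\|q\|_2\le2e^{C\tau}\delta+C\tau^{-s}\|q\|_{H^s(D)}.
\]
The Gagliardo--Nirenberg inequality implies $\|q\|_\infty\le C(\tau\|q\|_2+\tau^{1-s}\|q\|_{H^s(D)})$. Hence, for some $C_2\ge1$ and every $\tau$ satisfying \eqref{tau},
\begin{equation}\label{hl}
\|q\|_\infty\le e^{C_2\tau}\delta+CN\tau^{-(m-2)}.
\end{equation}
If $L\le2C_2$, the conclusion follows from $\|q\|_\infty\le CN$. Otherwise take $\tau=L/(2C_2)$, which satisfies \eqref{tau} by the hypothesis on $L$. Then
\[
e^{C_2\tau}\delta=\frac{Ne^{L/2}}{e^L-3}\le4Ne^{-L/2},
\]
and \eqref{hl} gives \eqref{new}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s6}
Constants in this section depend on $D$ and $m$. A translation and a dilation change the relevant norms by bounded factors, so in proving the next two propositions we assume $\{|x|\le2\}\subset D$. Fix a radial $\zeta\in C_0^\infty(|x|<1)$ with $0\le\zeta\le1$ and $\zeta=1$ for $|x|\le1/2$. We call a real potential \emph{admissible} if it is of conductivity type with $\sigma-1\in C_0^\infty(D)$. Such a potential satisfies \eqref{dir}, and its map $\Phi$ is the voltage-to-current map of $\sigma$.

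The first example hides an inclusion inside a poor conductor.

\begin{prop}\label{barrier}
For every $k>0$ there are admissible $v_1,v_2$ with
\[
\|v_j\|_{m,1}\le C(k+k^2),\quad\|v_2-v_1\|_\infty\ge(k+k^2)/C,\quad\|\Phi_2-\Phi_1\|\le Cke^{-k}.
\]
\end{prop}
\begin{proof}
Let $\phi(x)=\zeta(4x)$, $\sigma_1=e^{-2k\zeta}$ and $\sigma_2=e^{-2k(\zeta+\phi)}$. The first bound is immediate. The second holds because $v_2-v_1=k^2|\nabla\phi|^2-k\Delta\phi$ and the functions $|\nabla\phi|^2$, $\Delta\phi$ are linearly independent.

Let $\mathrm{div}(\sigma_j\nabla u_j)=0$ with boundary value $f_j$ of norm $1$ in $H^{1/2}(\partial D)$. Since $\sigma_j\le1$, the energy of $u_j$ is at most $C$. So $u_j$ is bounded in $H^1(D\cap\{|x|>1\})$, where it is harmonic. Hence $|u_j|\le C$ on $|x|=3/2$, and also inside this circle by the maximum principle. Caccioppoli's inequality gives
\[
\int_{|x|<1/4}\sigma_j|\nabla u_j|^2\le C\int_{|x|<1/2}\sigma_j|u_j|^2\le Ce^{-2k}.
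\]
We have $|\sigma_2-\sigma_1|\le2ke^k\sqrt{\sigma_1\sigma_2}$, and $\sigma_2=\sigma_1$ for $|x|\ge1/4$. The last bound therefore follows from the identity
\[
\langle(\Phi_2-\Phi_1)f_1,f_2\rangle=\int(\sigma_2-\sigma_1)\nabla u_1\cdot\nabla u_2.\qedhere
\]
\end{proof}

The second example is a radial spike of width $1/n$, corrected so that the low angular modes hardly detect it. We write $\Phi_0$ for the map of the zero potential.

\begin{prop}\label{spike}
There are $n_0\ge4$ and $a_0>0$ such that, for $n\ge n_0$ and $0<a\le a_0/n$, there is an admissible $v$ with
\[
\|v\|_{m,1}\le Can^m,\qquad\|v\|_\infty\ge an^2/C,\qquad\|\Phi-\Phi_0\|\le Cae^{-n/8}.
\]
\end{prop}
\begin{proof}
For a measure $\mu$ put $\|\mu\|_*=\int e^{n|x|^2/2}\,d|\mu|$. We look for $v$ among the real radial functions supported in $|x|\le1$, with the norm
\[
[v]=\|v\|_*+n^{-2}\|v\|_\infty.
\]
Note that $\|v\|_2\le n[v]$. We work in a ball $[v]\le\rho$ with $n\rho$ small.

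\emph{The data as moments.} For $l\ge0$ let $u_l(r)e^{\pm il\theta}$ be the regular solutions of $\Delta u=vu$, normalised by $r^{-l}u_l\to1$ at $0$. Iterating the Volterra equation
\[
r^{-l}u_l(r)=1+\int_0^rs^{-2l-1}\int_0^st^{l+1}v(t)u_l(t)\,dt\,ds
\]
gives
\[
r^{-l}u_l(r)=1+\sum_{k\ge1}\int_{r>s_1>t_1>\dots>s_k>t_k>0}\ \prod_{i=1}^k\Big(\frac{t_i}{s_i}\Big)^{2l}v(t_i)\,t_i\,dt_i\,\frac{ds_i}{s_i}.
\]
For $r=|x|$ with $x\in D$, the $k$-th term is at most $(C\|v\|_2)^k$. So $|r^{-l}u_l-1|\le1/2$ on $D$.

As with Marchenko's transformation operators \cite{Ma}, we separate off the dependence on $l$. Define a radial measure $\NN(v)$ by
\[
\int\phi\,d\NN(v)=\sum_{k\ge1}\int v(x)\int_{|x|>s_1>t_1>\dots>t_k>0}\phi\Big(x\prod_i\frac{t_i}{s_i}\Big)\prod_iv(t_i)\,t_i\,dt_i\,\frac{ds_i}{s_i}\,dx.
\]
Then
\begin{equation}\label{mom}
\beta_l:=\int v\,|x|^lu_l(|x|)\,dx=\int|x|^{2l}\,d\big(v+\NN(v)\big).
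\end{equation}
The $k$-th term of $\NN$ is $(k+1)$-linear in $v$ and moves mass towards the origin. As a multilinear map from $[\,\cdot\,]$ to $\|\cdot\|_*$ it therefore has norm at most $(Cn)^k$. Thus $\NN(0)=0$ and, in our ball,
\begin{equation}\label{lip}
\|\NN(v)-\NN(v')\|_*\le Cn\rho\,[v-v'].
\end{equation}

\emph{Smoothing operators.} Let $H=-n^{-2}\Delta+|x|^2$ and let $\chi\in C_0^\infty(\R)$ be real. By the semiclassical functional calculus \cite[Ch.~8]{DS}, $\chi(H)$ is the Weyl quantisation, with parameter $1/n$, of a symbol equal to $\chi(|x|^2+|\xi|^2)+O(1/n)$ in the Schwartz space. Its kernel $k_\chi$ is real and rotation invariant, and consequently satisfies
\begin{gather*}
|\partial_x^Jk_\chi(x,y)|\le C_Jn^{2+|J|}(1+n|x-y|)^{-3},\\
k_\chi(0,0)=\frac{n^2}{4\pi^2}\int\chi(|\xi|^2)\,d\xi+O(n).
\end{gather*}
Set
\[
T_\chi\mu(x)=e^{-n|x|^2/2}\int k_\chi(x,y)\,e^{n|y|^2/2}\,d\mu(y).
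\]
The kernel bounds give
\begin{equation}\label{Tb}
\|T_\chi\mu\|_*+n^{-2}\|T_\chi\mu\|_\infty+n^{-m}\|\zeta T_\chi\mu\|_{m,1}\le C\|\mu\|_*.
\end{equation}
If $P$ is a polynomial of degree at most $n/4$, then $Pe^{-n|x|^2/2}$ is a sum of eigenfunctions of $H$ with eigenvalues at most $(n/2+2)/n\le1$. Fix $\chi_1$ equal to $1$ on $[0,1]$, and a nonzero $\chi_2\ge0$ supported in $(1,2)$. For such $P$,
\begin{equation}\label{pres}
\int P\,T_{\chi_1}\mu=\int P\,d\mu,\qquad\int P\,T_{\chi_2}\mu=0.
\end{equation}

\emph{Construction of $v$.} Let $\mu_0$ be the unit mass at $0$. Fix a radial $\phi_0\in C_0^\infty(|x|<1/2)$ with $\phi_0\ge0$ and $\int\phi_0=1$. We solve
\[
v=\zeta\tilde v+\phi_0\int(1-\zeta)\tilde v,\qquad\tilde v=aT_{\chi_2}\mu_0-T_{\chi_1}\NN(v).
\]
For $2l\le n/4$ the function $r^{2l}e^{-nr^2/2}$ decreases on $r\ge1/2$, so
\begin{equation}\label{tail}
\int(1-\zeta)\,|\tilde v|\,|x|^{2l}\le e^{-n/8}\|\tilde v\|_*.
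\end{equation}
Also $[\phi_0]\le Ce^{n/8}$. By \eqref{lip}, \eqref{Tb} and \eqref{tail}, the equation is a contraction on the ball of radius $\rho=C_3a$, if $C_3$ is large and then $a_0$ is small. Its solution is smooth, is supported in $|x|<1$, and satisfies
\[
\|\tilde v\|_*\le Ca,\qquad\|v\|_{m,1}\le Can^m,\qquad
v(0)\ge ak_{\chi_2}(0,0)-Ca^2n^3-Cae^{-n/8}.
\]
The last expression is at least $an^2/C$ for $a_0$ small and $n_0$ large.

By \eqref{mom} and \eqref{pres}, $\beta_l=\int|x|^{2l}(v-\tilde v)$ when $2l\le n/4$. Hence $\beta_0=0$ and, by \eqref{tail}, $|\beta_l|\le Cae^{-n/8}$ for these $l$. For every $l$ we have $|\beta_l|\le Ca$. Since $2\pi ru_0'(r)=\beta_0=0$ for $r\ge1$, the potential is admissible, with $\sigma=(u_0/u_0(1))^2$.

\emph{The boundary data.} Let $u$ solve $\Delta u=vu$ and let $h$ be harmonic, with boundary values $f_1,f_2$ of norm $1$. Since $\|v\|_2\le Ca_0$ is small, both functions are bounded by $C$ in $H^1(D)$. In $|x|\le2$ write
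\[
u=\sum_{l\in\mathbb Z}c_l\,u_{|l|}(r)e^{il\theta},\qquad h=\sum_{l\in\mathbb Z}d_l\,r^{|l|}e^{il\theta}.
\]
Taking traces on $|x|=2$ gives $|c_l|+|d_l|\le C2^{-|l|}$. Therefore
\[
|\langle(\Phi-\Phi_0)f_1,f_2\rangle|=\Big|\int vuh\Big|=\Big|\sum_lc_ld_{-l}\beta_{|l|}\Big|\le C\sum_{l\ge0}4^{-l}|\beta_l|\le Cae^{-n/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $C$ be a constant valid in both propositions, and put $c_1=(3C)^{-1/2}$. Note that $L>1$ and $Ne^{-L}\le\delta$.

Suppose that $L\le c_1\sqrt N$. Apply Proposition \ref{barrier} with $3C(k+k^2)=N$. Then $k\ge c_1\sqrt N-1$, so
\[
\|\Phi_2-\Phi_1\|\le Ne^{-c_1\sqrt N}\le\delta,\qquad\|v_2-v_1\|_\infty\ge N/(3C^2).
\]
This gives both lower bounds in this range.

Suppose that $L>c_1\sqrt N$. Take $n=AL$ and $a=N/(Cn^m)$, where $A\ge\max\{8,n_0\}$. Since $m\ge3$,
\[
an\le\frac N{Cn^2}\le\frac1{Cc_1^2A^2}\le a_0
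\]
for a sufficiently large fixed $A$. Let $v_1=0$ and let $v_2$ be given by Proposition \ref{spike}. Then $\|v_2\|_{m,1}\le N$, $\|\Phi_2-\Phi_1\|\le Ne^{-L}\le\delta$, and $\|v_2-v_1\|_\infty\ge C^{-2}N(AL)^{-(m-2)}$.
\end{proof}

\end{document}
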